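# Recognising graceful graphs is NP-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

A graph with m edges is *graceful* if its vertices can be given distinct labels from {0,…,m} so that the absolute differences along the edges are 1,…,m. We prove that deciding whether a graph is graceful is NP-complete. This holds for connected graphs of radius at most two and, by a second reduction, for graphs of bounded maximum degree. It is even NP-hard to distinguish graceful graphs from graphs that need labels larger than m + m^(1−ε).

## 1. Introduction

All graphs are finite and simple, and [a,b] denotes an interval of integers. Given an injective labelling f of the vertices, the *difference* of an edge uw is |f(u)−f(w)|. Let gr(G) be the least L such that some injection V(G) → [0,L] gives all edges distinct differences. A graph with m edges has gr(G) ≥ m, and it is graceful exactly when equality holds. We call the problem of recognising graceful graphs GRACEFUL. It is clearly in NP.

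**Previous work.** Graceful labellings were introduced by Rosa [14] and named by Golomb [7]. Their large literature is surveyed in [6]. It includes many graceful families and some necessary conditions, such as Rosa's parity condition and Kotzig's bound on the number of odd cycles in a graceful 2-regular graph [10].

The question of the complexity of GRACEFUL goes back at least to Johnson's NP-completeness column of 1983 [9]. To my knowledge, neither a polynomial algorithm nor NP-hardness was known. The existing hardness results concern other problems. Examples are classical problems restricted to graceful graphs [1], and graceful *colouring*, where distinctness is required only locally [2].

**Results.** Both theorems use deterministic polynomial-time many-one reductions.

**Theorem 1.** GRACEFUL is NP-complete, even for connected graphs of radius at most 2. Moreover, for every fixed 0 < ε < 1, given such a graph G with m edges, it is NP-hard to distinguish gr(G) = m from gr(G) > m + m^(1−ε).

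**Theorem 2.** There is a constant Δ such that GRACEFUL is NP-complete for graphs of maximum degree at most Δ.

The two proofs are independent, and notation is local to each.

**Method.** Our approach resembles the idea that Berthe, Martin, Paulusma and Smith [3] used to classify L(p,q)-Edge-Labelling. A star that almost exhausts the label range forces nearby labels into a few regimes, and these regimes encode colours or truth values.

In a graceful labelling the range grows with the graph, and we use a large *frame* that almost exhausts a global resource. In Theorem 1 the resource is the supply of short differences, and the regimes are colours. In Theorem 2 it is the supply of labels far from the middle of the range. There, as in [3], a low and a high regime encode NAE-3-SAT.

We never need to classify the labellings of a frame. In each proof, one counting inequality handles all labellings at once.

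## 2. Connected graphs

### 2.1 Tools

Let μ_r(G) be the least number of monochromatic edges in a colouring of V(G) with r colours. The following lemma is a form of the window-counting argument of Erdős and Turán [4].

**Lemma 3.** If G has an edge and q ≥ 1 is an integer, then gr(G) > 2q·μ_{q+1}(G).

*Proof.* Let f be a labelling into [0,L] with distinct differences, and put s = ⌈L/q⌉. Choose σ uniformly from [0,s−1] and give each vertex u the colour ⌊(f(u)+σ)/s⌋ ∈ [0,q].

An edge of difference t is monochromatic with probability max(0, 1−t/s). The differences are distinct, so the expected number of monochromatic edges is at most

$$\sum_{t=1}^{s-1}\Big(1-\frac ts\Big)=\frac{s-1}{2}<\frac{L}{2q}. \qquad ∎$$

We use two published results.

* **Singer [16].** For a prime power r and v = r²+r+1, there is a set D ⊆ [0,v−1] of size r+1 such that every nonzero residue modulo v equals x−y for exactly one ordered pair x,y ∈ D. We may assume 0 ∈ D. The construction uses the field of order r³ and takes time polynomial in r.
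* **Zuckerman [17], derandomising Feige and Kilian [5].** For every fixed 0 < η < 1/2, it is NP-hard to distinguish n-vertex graphs with χ ≤ n^η from those with χ ≥ n^(1−η).

Let H be an n-vertex instance of the latter problem with η = 1/10. Put

$$c=\lfloor n^{1/10}\rfloor,\qquad q=\lfloor (n^{9/10}-1)/2\rfloor .$$

Then either χ(H) ≤ c or χ(H) ≥ 2q+1.

Let P be the least power of 2 with P ≥ 4(c+4). We have q³ = Θ(n^2.7) and P²n² = Θ(n^2.2), so we may assume that n is large enough that

$$q^3\ge 16P^2n^2. \tag{1}$$

Let p be the least power of 2 with

$$p\ge\max\{2Pq^2,\ 2n,\ q^{\lceil 1/\varepsilon\rceil}\}, \tag{2}$$

and put v = p⁴+p²+1 and m = Pv. All these numbers are polynomially bounded in n.

### 2.2 The frame

Take a Singer set D ⊆ [0,v−1] with 0 ∈ D and |D| = p²+1. Identify X = D∖{0}, in any way, with the affine plane over the field of order p.

Split the p non-vertical slopes into P classes of size p/P, numbered 0,…,P−1. The *class* of a line is the class of its slope. The class of a pair of distinct points is the class of the line through them. Vertical lines and pairs have no class.

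The frame F has as its vertices the integers x+iv with x ∈ X and 0 ≤ i < P. Its edges are given by the rule

> x+iv is adjacent to y+jv if and only if x ≠ y and the pair xy has class min(i,j).

Whenever the vertices of a graph are integers, we regard those integers as their labels.

Every integer not divisible by v can be written uniquely as x−y+kv with distinct x,y ∈ D and k ∈ ℤ. We call (x,y,k) its *code*. A positive integer is *free* if it has a code (x,y,k) in which x,y ∈ X, the pair xy has class P−1, and k ≠ 0.

**Lemma 4.** The edges of F have distinct differences, and none of these is free. No difference of F, and no free number, has its residue modulo v in D.

*Proof.* An edge with larger end x+iv and smaller end y+jv has a difference with code (x,y,i−j). The pair xy determines min(i,j), so the code determines the edge. If i ≠ j, then min(i,j) ≤ P−2. Hence the difference is not free.

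An integer with residue in D is either divisible by v or has a code of the form (x,0,k). This gives the last statement. ∎

The next lemma says that F alone almost exhausts the allowance m/(2q) that Lemma 3 gives to a graceful graph with m edges.

**Lemma 5.** μ_{q+1}(F) ≥ m/(2q) − Pp⁴/q².

*Proof.* Let I and J be the identity and all-ones matrices indexed by X. For a slope σ, let B_σ have entry 1 at (x,y) if x and y lie on a common line of slope σ, including when x = y, and entry 0 otherwise. Then

$$B_\sigma^2=pB_\sigma,\qquad B_\sigma J=pJ,\qquad B_\sigma B_\tau=J\quad(\sigma\ne\tau).$$

It follows that the matrices Π_σ = B_σ/p − J/p² are orthogonal projections onto mutually orthogonal subspaces.

The adjacency matrix of the pairs of class a is

$$\sum_{\sigma\text{ of class }a}(B_\sigma-I)=\frac JP+E_a,\qquad\text{where}\quad E_a=p\sum_{\sigma\text{ of class }a}\Pi_\sigma-\frac pP I .$$

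The eigenvalues of E_a are p−p/P and −p/P, so ‖E_a‖ ≤ p.

Let U ⊆ V(F), and let u_i be the indicator vector of {x : x+iv ∈ U}. The number e(U) of edges inside U satisfies

$$2e(U)=\frac{|U|^2}{P}+\sum_{i,j}u_i^{\mathsf T}E_{\min(i,j)}u_j\ \ge\ \frac{|U|^2}{P}-p\Big(\sum_i\|u_i\|\Big)^2\ \ge\ \frac{|U|^2}{P}-pP|U|.$$

Sum this over the q+1 classes of a colouring. Their sizes total Pp², so Cauchy–Schwarz gives

$$\mu_{q+1}(F)\ge\frac{Pp^4}{2(q+1)}-\frac{P^2p^3}{2}.$$

Therefore, using p ≥ 2Pq² in the last step,

$$\frac m{2q}-\mu_{q+1}(F)\le\frac{Pp^4}{2q(q+1)}+\frac{P(p^2+1)}{2q}+\frac{P^2p^3}{2}\le\frac{Pp^4}{2q^2}+P^2p^3\le\frac{Pp^4}{q^2}. \qquad ∎$$

### 2.3 The reduction

**Copies of the instance.** Let B = ⌊(p−1)/n⌋. By (2), B ≥ p/(2n). Replace each vertex of H by an independent set of B vertices, and each edge by a complete bipartite graph. Add a root r adjacent to all other vertices. The resulting graph H* has at most p vertices.

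There are p²/P lines of class P−1. Select M = p²/(2P) of them. For each selected line λ, fix an injection g_λ: V(H*) → λ. Its values are elements of X, and hence integers in [1,v−1].

**Reserving labels.** Put k₀ = P/4+2 and

$$A=\{x-y+k_0v:\ x,y\in X,\ xy\text{ has class }P-1\}.$$

The set A consists of p³(p−1)/P free numbers with distinct residues modulo v. For each selected λ we choose z_λ ∈ A so that the numbers

$$b_\lambda(w)=z_\lambda+g_\lambda(w)-g_\lambda(r),$$

taken over all selected λ and all w ∈ V(H*), have distinct residues modulo v, none of them in D.

These choices can be made greedily. For a single λ the residues are automatically distinct. At each step, the number of excluded elements of A is at most

$$p(Mp+p^2+1)=\frac{p^4}{2P}+p^3+p.$$

This is less than |A|, because p ≥ 4P.

Define

$$Z=\{b_\lambda(w)+iv:\ \lambda\text{ selected},\ w\ne r,\ 1\le i\le c\},$$

$$R=\{t\in[1,m/4]:\ t\text{ is free}\}.$$

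Every element of Z, and every z_λ, lies strictly between (k₀−2)v = m/4 and (k₀+c+2)v ≤ m/2. In particular, Z and R are disjoint. Also z_λ = b_λ(r) is not in Z, by the choice of residues.

Each edge ww′ of H* and each selected λ give an element g_λ(w)−g_λ(w′)+v of R, where we fix one orientation of each edge. Two lines share at most one point, so these elements have distinct codes. Hence |R| ≥ M|E(H*)|.

**Filling in the other differences.** Let Q be the set of t ∈ [1,m] that are neither differences of F nor elements of R. Form F⁺ from F by adding, for each t ∈ Q,

* the edge {0,t} if t ∉ Z;
* the edge {m−t,m} if t ∈ Z.

An endpoint is added as a new vertex if it is not already present.

**Lemma 6.** The edges of F⁺ realise each difference in [1,m]∖R exactly once, and no others. No vertex of F⁺ lies in Z ∪ R. The vertex 0 is adjacent to m, to every vertex of F, and to every z_λ.

*Proof.* The first statement follows from Lemma 4 and the construction.

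The vertices of F, and the vertices 0 and m, have residues in D. They therefore avoid Z ∪ R. Every other vertex either lies in Q∖Z, or equals m−t > m/2 for some t ∈ Z. These vertices avoid Z ∪ R too.

By Lemma 4, the number m and all vertices of F belong to Q∖Z. So does each z_λ, since it is free, exceeds m/4, and is not in Z. All these numbers are therefore joined to 0. ∎

**The output.** Obtain the unlabelled graph G from F⁺ in two steps.

1. For each selected λ, attach a new copy of H* by identifying its root with z_λ.
2. Attach |R| − M|E(H*)| new leaves to 0.

The graph G is constructed in polynomial time and has exactly m edges. By Lemma 6, every vertex is within distance 2 of 0.

### 2.4 Proof of Theorem 1

**Suppose χ(H) ≤ c.** Take a proper colouring κ of H* with κ(r) = 0 and all other colours in [1,c]. Keep the labels of F⁺, and give the vertex w of copy λ the label b_λ(w)+κ(w)v. The roots keep their labels, and the other vertices of the copies receive distinct labels in Z.

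An edge ww′ of copy λ has difference

$$\big|g_\lambda(w)-g_\lambda(w')+(\kappa(w)-\kappa(w'))v\big|.$$

This number is free because κ(w) ≠ κ(w′). It is less than (c+1)v < m/4, so it lies in R. Its code determines the pair {g_λ(w), g_λ(w′)}, which determines both λ and the edge. Thus the copies use M|E(H*)| distinct differences in R.

Label the new leaves at 0 with the remaining elements of R. By Lemma 6, all vertex labels are distinct, and every difference in [1,m] occurs exactly once. So G is graceful.

**Suppose χ(H) ≥ 2q+1.** Any colouring can be made proper by giving a new private colour to one end of each monochromatic edge. Hence μ_{q+1}(H) ≥ χ(H)−(q+1) ≥ q.

Given a colouring of H*, choose one vertex independently and uniformly from each of its n sets of size B. This gives a colouring of H. Taking expectations shows that μ_{q+1}(H*) ≥ qB².

By (1), the M copies therefore contain at least

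$$MqB^2\ge\frac{qp^4}{8Pn^2}\ge\frac{2Pp^4}{q^2}$$

monochromatic edges in every (q+1)-colouring of G. The copies are edge-disjoint from F, so Lemma 5 gives

$$\mu_{q+1}(G)\ge \frac m{2q}+\frac{Pp^4}{q^2}.$$

Now apply Lemma 3. Since v ≤ 2p⁴ and, by (2), q ≤ m^ε,

$$\operatorname{gr}(G)>m+\frac{2Pp^4}{q}\ge m+\frac mq\ge m+m^{1-\varepsilon}. \qquad ∎$$

## 3. Graphs of bounded degree

### 3.1 Two preliminary lemmas

Write mc(G) for the largest number of edges in a cut of G. Kotzig [10] showed that a graceful 2-regular graph with ω odd cycles has at least ω(ω+2) vertices. We need an inequality of the same kind that allows additional edges.

**Lemma 7.** Let G be graceful with m ≥ 1 edges. Let C be a subgraph of maximum degree at most 2 that contains ω disjoint odd cycles. Then

$$\operatorname{mc}(G-E(C))\ge\frac12\Big(\frac{\omega^2}{m+1}-1\Big).$$

*Proof.* Fix a graceful labelling and put L = m+1. For t ∈ [1,m], consider the cut between the labels below t and the remaining labels. An edge of difference j crosses exactly j of these cuts. Their sizes therefore sum to L(L−1)/2.

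Every cut misses an edge of each odd cycle. Together with the degree bound, this shows that the t-th cut contains at most

$$\psi(t)=\min\{2t,\ 2(L-t),\ L-\omega\}$$

edges of C. The function ψ is concave and vanishes at 0 and L, so

$$\sum_{t=1}^{m}\psi(t)\le\int_0^L\psi(t)\,dt=\frac{L^2-\omega^2}{2}.$$

The edges outside C thus contribute at least (ω²−L)/2 to the sum of the cut sizes. They contribute at most L·mc(G−E(C)). ∎

A *formula* is a family of 3-element sets of Boolean variables, called clauses. A clause is *violated* if its three variables have the same value. This is monotone NAE-3-SAT. A formula is *linear* if any two clauses share at most one variable.

The next lemma is standard. Its proof uses the expander replacement of Papadimitriou and Yannakakis [13].

**Lemma 8.** There are constants d and δ > 0 for which the following is NP-hard. Given a linear formula with k clauses, in which each variable occurs at most d times, distinguish whether it is satisfiable or every assignment violates at least δk clauses.

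*Proof.* Without linearity or the bound on occurrences, this gap problem is NP-hard for some constant δ₀ > 0. This is the hardness of satisfiable instances of Max E3-Set Splitting [8].

Given such a formula, replace each occurrence of a variable by a new variable. On the occurrences of each old variable, place a bounded-degree graph in which every set S of at most half the vertices has at least |S| outgoing edges. Such graphs can be constructed in polynomial time.

For each edge xy of these graphs, take a Fano plane on x, y and five new points. Add as clauses its six lines other than the line through x and y. Every 2-colouring of the Fano plane has a monochromatic line, so these six clauses force x = y. Conversely, they hold if the omitted line receives one value and the other four points receive the opposite value.

The new formula is linear, has bounded occurrences, and is larger by only a constant factor. It is satisfiable if the old one is.

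Suppose an assignment violates u new clauses. Give each old variable the majority value of its occurrences. By expansion, the number of dissenting occurrences is at most the number of violated Fano clauses. Each dissenting occurrence affects one old clause, so at most u old clauses are violated. ∎

### 3.2 A frame of odd cycles

**Lemma 9.** Let M = 2h+1 be a power of 5, let K ≥ 2, and put m = MK²−1. In time polynomial in m, one can construct a graph F on a subset of [0,m] such that:

1. F is a disjoint union of M(K−1) odd cycles;
2. its differences are the numbers in [h+1, m−h], each occurring once;
3. it avoids the M consecutive labels starting at MK(K−1)/2.

*Proof.* First take M = 1. We give a graceful labelling of Kotzig's extremal graph C₃ ∪ C₅ ∪ … ∪ C_{2K−1} [10]. For 1 ≤ j ≤ K and 0 ≤ i < j, put

$$a(j,i)=\binom j2+i,\qquad b(j,i)=K^2-1-\binom j2-i.$$

Call j the *level*. These numbers cover [0,K²−1], and the only coincidences are b(K,i) = a(K,K−1−i).

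For each j < K, take the following edges.

| Edge | Difference |
|---|---|
| a(j,0) b(j,j−1) | K²−j² |
| a(j,i) b(j+1,i), for 0 ≤ i < j | K²−j²−2i−1 |
| a(j+1,i+1) b(j,i), for 0 ≤ i < j | K²−j²−2i−2 |

The differences for a given j fill [K²−(j+1)²+1, K²−j²]. Altogether, each number in [1,K²−1] occurs once. The label a(K,0) is unused, and every other label has degree 2.

Start from the edge a(j,0)b(j,j−1) and extend it at both ends. Ends a(l,i) and b(l,i′) with i+i′ = l−1 extend to b(l+1,i) and a(l+1,i′+1), whose second indices sum to l. The two ends therefore meet at level K, closing a cycle of length 2(K−j)+1. These K−1 cycles account for all the edges.

Call a vertex below level K *low* if it has the form a(j,i), and *high* if it has the form b(j,i). Call the vertices of level K *middle*. Adjacent vertices have different types.

For general M we use the product construction with additive sequences of permutations [11]. The three rows

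$$(-2,-1,0,1,2),\qquad(-2,0,2,-1,1),\qquad(0,-2,1,-1,2)$$

are permutations of [−2,2], and so are their pairwise differences. Applying them digit by digit in balanced base 5 gives three bijections from [0,M−1] to [−h,h] whose pairwise differences are also bijections onto [−h,h]. Assign one of these bijections, π_τ, to each type τ.

Take M copies of the graph above. In copy i, give a vertex x of type τ the label Mx+h+π_τ(i). The copies of x fill [Mx, Mx+M−1]. The copies of an edge of difference t have the differences in [Mt−h, Mt+h], each once. Properties 1–3 follow. ∎

### 3.3 The formula graph

Let φ be a linear formula with k clauses and n ≤ 3k variables, and let B be a positive integer. The graph H is a disjoint union of 2k+1 *pieces*, numbered 0,…,2k.

* Piece 0 has an independent set of B vertices, called a *cloud*, for each variable. Two clouds are completely joined when their variables share a clause. By linearity, this piece is an edge-disjoint union of k copies of K_{B,B,B}, one for each clause.
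* For each clause there are two *spare* pieces, each a copy of that clause's K_{B,B,B}.

Thus H has at most 9kB vertices and exactly 9kB² edges.

If every assignment violates at least u clauses, then

$$\operatorname{mc}(H)\le 6kB^2-2uB^2. \tag{3}$$

To see this, fix a cut and choose a random representative of each cloud. A triangle of representatives has no cut edges if it lies on one side, and two otherwise. Taking expectations, piece 0 contributes at most 2(k−u)B² edges. Each spare piece contributes at most 2B².

**Parameters.** Put N = nB, number the vertices of piece 0 by 1,…,N, and define g(i) = i+2Ni². The numbers g(i)−g(j) with i > j are distinct: the residue modulo 2N determines i−j, and the quotient then determines i+j. Each spare vertex inherits the value of g from the vertex it copies. Set

$$W=g(N),\qquad S=72kB,\qquad U=2S+(2k+1)W.$$

Let M = 2h+1 be the least power of 5 with h ≥ U+W, and set

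$$K=2M,\qquad m=MK^2-1,\qquad T=m-U.$$

A vertex w of piece j has a *low label* S+jW+g(w) and a *high label* S+jW+g(w)+T. All these labels are distinct. The set Z of all of them satisfies

$$|Z|\le18kB\le M,\qquad Z\subseteq[S,h]\cup[m-h,m-S]. \tag{4}$$

Let R₀ be the set of numbers |g(w)−g(w′)| over the edges ww′ of piece 0. Let R₁ = {T−t, T+t : t ∈ R₀}. Then

$$R_0\subseteq[1,h],\quad |R_0|=3kB^2,\qquad R_1\subseteq[m-h+1,m],\quad |R_1|=6kB^2 .$$

The spare pieces make the set of differences independent of the satisfying assignment.

**Lemma 10.** If φ is satisfiable, then H has an injective labelling into Z that realises each difference in R₀ ∪ R₁ exactly once.

*Proof.* Take a satisfying assignment. A cloud with value 0 receives its low labels, and a cloud with value 1 receives its high labels. If a clause has values (x,y,z) in piece 0, give its spare pieces the values (y,z,x) and (z,x,y).

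The values x,y,z are not all equal, so (x−y, y−z, z−x) is a permutation of (−1,0,1). Consider an edge ww′ of piece 0, and put t = |g(w)−g(w′)|. This edge and its two spare copies receive the differences t, T−t and T+t in some order. ∎

### 3.4 The reduction

Take the frame F of Lemma 9 and modify it in three steps.

**Step 1.** Delete the vertices that lie in Z. This removes at most 36kB edges. By (4), at least M(K−2) odd cycles survive.

**Step 2.** Put y = MK(K−1)/2. The path y, y+h, y+1, y+h−1, … on [y,y+h] has differences h, h−1, …, 1, and it avoids both F and Z. Add those of its edges whose differences are not in R₀, together with their ends. Call the resulting graph C. It has maximum degree at most 2.

**Step 3.** Let Y be the set of numbers in [1,m]∖(R₀ ∪ R₁) that are not differences of C. It consists of [m−h+1,m]∖R₁ and the differences lost in Step 1. Hence

$$|Y|\le h-6kB^2+36kB. \tag{5}$$

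For each t ∈ Y, in decreasing order, add a *repair edge* {x,x+t} ⊆ [0,m]∖Z, creating its ends if necessary. Choose it so that no vertex lies on more than eight repair edges.

Such a choice always exists. Write t = m−s, so that there are s+1 candidates, one for each x ∈ [0,s].

* At most s repair edges have been added so far. Hence at most s/4 vertices lie on eight of them, and these vertices exclude at most s/2 candidates.
* If s < S, then by (4) no candidate meets Z. If s ≥ S, then Z excludes at most 2|Z| ≤ S/2 ≤ s/2 candidates.

At least one candidate remains.

The resulting graph F⁺ avoids Z and has maximum degree at most 10. Its differences are the numbers in [1,m]∖(R₀ ∪ R₁), each occurring once.

Output the disjoint union G of F⁺ and H. It has exactly m edges and is constructed in time polynomial in k and B.

### 3.5 Proof of Theorem 2

If φ is satisfiable, Lemma 10 extends the labelling of F⁺ to a graceful labelling of G.

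Conversely, suppose G is graceful and every assignment violates at least u clauses. Apply Lemma 7 to C with ω = M(K−2). Since m+1 = MK² and K = 2M,

$$\operatorname{mc}(G-E(C))\ge\frac{M(1-2/K)^2-1}{2}>\frac{M-3}{2}=h-1 .$$

So mc(G−E(C)) ≥ h. The edges outside C are the repair edges and the edges of H. By (3) and (5),

$$h\le |Y|+\operatorname{mc}(H)\le h+36kB-2uB^2 .$$

Therefore

$$uB\le 18k. \tag{6}$$

Now take φ from Lemma 8 and fix an integer B > 18/δ. If every assignment violates at least δk clauses, then (6) fails, so G is not graceful. The maximum degree of G is at most the constant Δ = max{10, 2dB}. ∎

## 4. Remarks

NP-completeness for unrestricted graphs does not need the PCP theorem. Start from monotone NAE-3-SAT, which is NP-complete [12, 15], and make the formula linear as in Lemma 8. Then apply Section 3 with B = 18k+1. By (6), the output is graceful if and only if the formula is satisfiable.

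The graphs in Theorem 1 have unbounded degree, and those in Theorem 2 are disconnected. We do not settle the case of connected graphs of bounded degree. Both counting inequalities are vacuous for bipartite graphs, so the results say nothing about that case or about the graceful tree conjecture.
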